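\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Diffusion and activity in restricted-height sandpiles]{Diffusion and activity in two-dimensional restricted-height sandpiles: rigorous bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of restricted-height sandpiles indicate that the particle diffusion constant $D$ has the same critical exponents as the activity density $\rho$. Existing derivations require that no jump be rejected. We prove the relation for a stochastic sandpile on the $L\times L$ square lattice in which all jumps onto doubly occupied sites are rejected. In stationary states, and in quasistationary states whose lifetime grows at least as a power of $L$, we find $|\ln(pD/\rho)|=O(\sqrt{\ln L})$, uniformly for particle densities $p$ bounded away from 2. A similar bound holds throughout the relaxation from a random initial state. It gives $\gamma=1-\delta$ for the exponents of the mean-square displacement and of the activity decay. The toppling rule differs from the one simulated previously in a single transition: two particles cannot enter an empty site together. When that transition is allowed, we prove an exact inequality that reduces the same conclusions to bounds on two local averages. Those two bounds remain unproved.
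\end{abstract}

\pacs{05.70.Ln, 05.40.-a, 05.65.+b}
\maketitle

\section{Introduction}

Self-organized criticality in driven sandpiles \cite{btw,manna} is closely tied to an absorbing-state phase transition, which appears when the same toppling rules are run at fixed particle number \cite{bjp}. The order parameter of such a conserved stochastic sandpile is the density $\rho$ of active sites, and the transition is generally assigned to the conserved directed percolation class \cite{rossi}. Numerical work often uses restricted-height models \cite{restricted}, in which a site holds at most two particles.

Since particles move only when their site topples, their diffusion constant $D$ is a candidate for a second order parameter. Dhar and Pradhan proposed that $D$ is proportional to $\rho$ in Abelian sandpiles \cite{dhar}, and one-dimensional simulations supported this \cite{epjb}. Da Cunha, da Silva, Viswanathan and Dickman \cite{source} studied the two-dimensional restricted-height model. At criticality they obtained finite-size exponents $0.768(8)$ for $\rho$ and $0.779(6)$ for $D$. At short times they found $\rho\sim t^{-\delta}$ and a mean-square displacement (msd) growing as $t^\gamma$, with $\gamma+\delta=1.015(11)$. They explained these results by treating successive displacements as independent.

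Without a height restriction the steps are indeed uncorrelated, and Mukherjee and Pradhan derived an exact proportionality between $D$ and the activity per particle \cite{mp}. That argument fails when jumps can be rejected. A particle then has a drift that depends on its neighbors, whose state is correlated with its earlier steps, and near criticality the environment relaxes arbitrarily slowly. Tagged particles with rejected jumps are well understood in reversible lattice gases \cite{kv,spohn}, including kinetically constrained ones \cite{bt,es}, but those methods rest on a known equilibrium measure. Rigorous work on stochastic sandpiles, such as the bounds on the critical density in \cite{pr,cft}, uses the Abelian property. Restricted-height sandpiles are neither reversible nor Abelian, and we know of no earlier proof relating $D$ to $\rho$ for any of them.

In this work we give such a proof, with no assumption on the stationary distribution or on the decay of correlations. We show that the correction to the msd caused by rejections at active sites is bounded in terms of the msd itself, which yields upper and lower bounds together. The proof is complete for a rule that differs from that of \cite{source} in one transition. For the rule of \cite{source} itself we obtain an exact inequality, but the scaling relations remain conditional.

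Section 2 defines the models and observables. Section 3 states and proves the bounds and applies them to the scaling regimes. Section 4 summarizes what has been established.

\section{Model}

We place $N=pV$ particles on a periodic square lattice of $V=L^2$ sites, with $L\ge4$ and $2\le N<2V$. The height $z_x$ of site $x$ is 0, 1 or 2. A site is {\it active} if $z_x=2$ and {\it inactive} otherwise. We write $A_x$ and $E_x$ for the indicators of $z_x=2$ and $z_x=0$, and $N_a=\sum_xA_x$.

Each active site topples at rate one. Its two particles choose nearest-neighbor targets independently and uniformly. A particle aimed at an active site stays where it is. A particle aimed at an inactive site moves there, subject to the following rules when the two targets coincide.
\begin{itemize}
\item If the common target has height 1, only one particle, chosen at random, moves.
\item If the common target is empty, both move with probability $\theta$. Otherwise only one, chosen at random, moves.
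\end{itemize}
The model of \cite{source} is $\theta=1$. For $\theta=0$, at most one particle crosses a given bond in a toppling. A given neighbor is chosen at least once with probability $q=7/16$, so the mean number of particles sent to a neighbor $y$ is
\begin{equation}
q(1-A_y)+\frac{\theta}{16}E_y .
\label{flux}
\end{equation}

Let $Y_i(t)$ be the unwrapped displacement of particle $i$ since time zero. The msd, the activity and the integrated activity are
\[
M(t)=\frac1N\sum_i\langle|Y_i(t)|^2\rangle,\qquad
\rho(t)=\frac{\langle N_a(t)\rangle}{V},\qquad
u(t)=\int_0^t\rho(s)\,ds .
\]
These averages include realizations that have reached an absorbing state.

We consider two kinds of initial condition. In {\it random insertion}, as in \cite{source}, particles are added one at a time to uniformly chosen sites of height less than 2. A {\it quasistationary} (QS) state is a distribution ${\cal Q}$ on configurations with $N_a\ge1$ that is preserved by the dynamics conditioned on survival. Its survival probability is $e^{-t/\tau}$, where $\tau$ is the mean lifetime. Thus $\rho(t)=\rho_se^{-t/\tau}$, where $\rho_s$ is the QS activity. Active stationary states are included as the case $\tau=\infty$. The diffusion constant is defined by the msd accumulated per unit time of survival,
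\begin{equation}
D=\lim_{t\to\infty}\frac{M(t)}{4\int_0^te^{-s/\tau}ds}.
\label{defD}
\end{equation}
For $\tau=\infty$ this is the usual limit of $M/4t$. Our bounds apply to both the upper and the lower limit.

Below, $e$ denotes a unit lattice vector and $\nabla^2f(x)=\sum_e[f(x+e)-f(x)]$. Distances are measured on the torus.

\section{Method and results}

Our main result is the following.

\begin{theorem}
Let $\theta=0$ and fix $p_1<2$. There is a constant $C_0$, depending only on $p_1$, such that the following hold for all $L$ and all $p\le p_1$, with $\Lambda=\exp(C_0\sqrt{\ln L})$.

(i) After random insertion, for every $t\ge1$,
\begin{equation}
\frac{u(t)}{\Lambda}-\frac32\rho(t)\le pM(t)\le\Lambda u(t)+\frac32\rho(t).
\label{main1}
\end{equation}

(ii) In every stationary state, and in every QS state with $\tau\ge\Lambda$,
\begin{equation}
\rho_s/\Lambda\le pD\le\Lambda\rho_s .
\label{main2}
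\end{equation}
\end{theorem}

The factor $\Lambda$ grows more slowly than any power of $L$, and it does not depend on the distance from the critical point. We first check that the model has an absorbing regime. We then prove Theorem 1 in Secs.~3.2 and 3.3, and draw its consequences in Secs.~3.4 and 3.5. Section 3.6 treats $\theta=1$. The letters $c$ and $C$ denote positive constants that depend at most on $p_1$ and may change from line to line.

\subsection{Locating the transition}

For $f$ with zero sum let $\|f\|^2=\sum_xf_x[(-\nabla^2)^{-1}f]_x$. Then $R(x)=\|{\bf 1}_x-{\bf 1}_0\|^2$ is the effective resistance between $0$ and $x$. We use the following standard properties of the lattice Green function \cite{ll}:
\begin{equation}
\fl \nabla^2R=2({\bf 1}_0-1/V),\qquad 0\le R\le C\ln L,\qquad
|R(x+e)-R(x)|\le\frac{C}{1+|x|}.
\label{resist}
\end{equation}
In particular $R(e)=(1-1/V)/2$. As $L\to\infty$, $R(1,1)\to2/\pi$ and $R(2,0)\to2-4/\pi$.

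Let $\theta=0$. By (\ref{flux}) the mean current from $x$ to $y$ is $q(A_x-A_y)$. It is a gradient, as in the unrestricted model \cite{cdp,mp}, and the drift of $z$ is $q\nabla^2A$. In the drift of ${\cal E}=\|z-p\|^2$, the term linear in the height increments is therefore $-2q\sum_xA_x(z_x-p)=-2q(2-p)N_a$.

For the quadratic term, put $d_y={\bf 1}_y-{\bf 1}_x$ for each inactive neighbor $y$ of an active site $x$. Two given neighbors are both chosen with probability $1/8$, so $x$ contributes
\[
\Big(q-\frac18\Big)\sum_y\|d_y\|^2+\frac18\Big\|\sum_yd_y\Big\|^2
\le\frac5{16}\cdot2+\frac18\cdot4=\frac98 .
\]
The last norm was bounded by the energy of unit currents on at most four bonds (Thomson's principle). The drift of ${\cal E}$ is thus at most $-(5-7p)N_a/8$.

Random insertion is invariant under permutations of the sites, so distinct heights have covariance between $-1/(V-1)$ and $0$. Since ${\cal E}=-\frac12\sum_{x,y}(z_x-p)(z_y-p)R(x-y)$, we get $\langle{\cal E}(0)\rangle\le CV\ln L$. For $p<5/7$, the mean number of topplings per site before absorption is therefore at most $C\ln L/(5-7p)$. For $p>1$, on the other hand, $\rho(t)\ge p-1$ at all times. In this sense the transition lies between $5/7$ and $1$. Its precise location is not needed below.

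\subsection{The mean-square displacement}

In this subsection $\theta$ and the initial state are arbitrary. Call a bond {\it blocked} when both its ends are active. For each bond, the times in $[0,t]$ at which it is blocked form disjoint intervals, which we call {\it blocked periods}. Denote their lengths by $\ell$, and define
\begin{equation}
\kappa(t)=\frac{1}{Vu(t)}\Big\langle\sum\ell^2\Big\rangle ,
\label{kappa}
\end{equation}
where the sum runs over all blocked periods of all bonds. Let $\overline Y_x$ be the average displacement of the particles now at $x$, and set
\begin{equation}
a(t)=\frac74+\frac{\theta}{16Vu(t)}\int_0^t\sum_{x,e}
\big\langle A_xE_{x+e}(1+2\overline Y_x\cdot e)\big\rangle\,ds .
\label{defa}
\end{equation}
For $\theta=0$ we have simply $a=7/4$.

\begin{theorem}
For every $\theta$, $L$, $p$ and initial distribution, and every $t$ with $u(t)>0$,
\begin{equation}
(pM-au)^2\le21\,\kappa\,u\Big(pM+\frac32\rho\Big).
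\label{ineq}
\end{equation}
Consequently, if $a>0$ and $B=2a+21\kappa$,
\begin{equation}
\frac{a^2}{B}\,u-\frac32\rho\le pM\le Bu+\frac32\rho .
\label{twosided}
\end{equation}
\end{theorem}

The idea is to regard the displacement as a scalar that the topplings transport and mix. It is borrowed from the theory of advection and diffusion, where effective diffusivity is expressed through scalar dissipation \cite{am}.

\medskip\noindent{\it Proof.} Let ${\cal F}_t$ be the history of the heights up to time $t$, without particle labels. For occupied $x$ put $m_x=\langle\overline Y_x\,|\,{\cal F}_t\rangle$. Given the heights, the two particles of a toppling site take their roles with equal probabilities, independently of all earlier choices. Hence $m$ evolves as follows. A particle that stays at $x$ keeps the value $m_x$. A particle that moves along $e$ carries the value $m_x+e$. When it joins another particle, their two values are replaced by their average. For occupied neighbors $x$ and $y=x+e$ define
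\[
g=m_x+e-m_y .
\]
Neither $|g|$ nor $g\cdot e$ depends on the orientation of the bond.

\medskip\noindent{\it A sum rule.} Let $S=\sum_i\langle|Y_i|^2\,|\,{\cal F}_t\rangle$, so that $\langle S\rangle=VpM$. A hop from $x$ along $e$ changes $S$ by $1+2m_x\cdot e$. We multiply this by $A_x$ and by (\ref{flux}), and sum over $x$ and $e$. The constant $q$ gives $4qN_a$, because $\sum_ee=0$. The term $-qA_y$ acts only on blocked bonds, where the two orientations together give
\[
-q\,[\,2+2(m_x-m_y)\cdot e\,]=-2q\,g\cdot e .
\]
The term in $\theta$ gives the integral in (\ref{defa}). Since $g$ is constant during a blocked period, integration over time yields
\begin{equation}
V(pM-au)=-2q\Big\langle\sum_{\rm blocked\ periods}\ell\;g\cdot e\Big\rangle .
\label{sumrule}
\end{equation}

\medskip\noindent{\it Dissipation.} Write $S=H+G$ with $H=\sum_xz_x|m_x|^2$. Initially $G=0$. Moving a particle changes $S$ and $H$ by the same amount. Averaging two values that differ by $g$ lowers $H$ by $|g|^2/2$ and leaves $S$ unchanged. Two particles that enter an empty site together carry equal values, so they do not change $G$.

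Call a bond {\it mixing} if its heights are 2 and 1. A particle crosses it at rate $q$. If $\Gamma(t)$ is the sum of $|g|^2$ over mixing bonds, it follows that
\begin{equation}
\langle G(t)\rangle=\frac q2\int_0^t\langle\Gamma(s)\rangle\,ds .
\label{diss}
\end{equation}

\medskip\noindent{\it From mixing bonds to blocked bonds.} A {\it mixing period} of a bond ends as soon as either height changes, and $g$ is constant during it. The active end loses particles at rate at most 1. The other end receives a particle from its remaining neighbors at rate at most $3q$. The period therefore ends at rate at most $37/16$. By (\ref{diss}), the expected sum of $|g|^2$ over mixing periods completed by time $t$ is at most
\begin{equation}
\frac{37}{16}\cdot\frac2q\,\langle G(t)\rangle=\frac{74}{7}\langle G(t)\rangle .
\label{mixing}
\end{equation}

Now consider one end of a blocked bond. It has $k\le3$ inactive neighbors. It loses at least one particle at rate $k(8-k)/16$. It loses exactly one at rate at least $2k(4-k)/16$, which is at least $2/5$ of the former rate. When exactly one particle leaves, the bond begins a mixing period with the same $|g|$. The expected sum of $|g|^2$ over completed blocked periods is thus at most $5/2$ times the expected sum over mixing periods begun by time $t$.

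It remains to count the periods, of either kind, that are still in progress at time $t$. They occupy at most $4N_a$ bonds. Since $|g|^2\le4+\frac83(|m_x|^2+|m_y|^2)$, their total contribution is at most $16N_a+\frac{32}{3}H$. Combining these estimates,
\begin{equation}
\fl\Big\langle\sum_{\rm blocked\ periods}|g|^2\Big\rangle
\le\frac52\Big\langle\frac{74}{7}G+\frac{32}{3}H+16N_a\Big\rangle
\le V(27pM+40\rho).
\label{gbound}
\end{equation}

We apply the Cauchy--Schwarz inequality to (\ref{sumrule}) and use (\ref{kappa}) and (\ref{gbound}). This gives $(pM-au)^2\le\frac{49}{64}\kappa u(27pM+40\rho)$, which implies (\ref{ineq}).

Finally, put $\xi=pM/u$ and $\eta=3\rho/2u$. Then (\ref{ineq}) implies $\xi^2+a^2\le B(\xi+\eta)$. Dropping $\xi^2$ gives $\xi\ge a^2/B-\eta$, and dropping $a^2$ gives $\xi\le B+\eta$. This is (\ref{twosided}). \hfill$\square$

\subsection{Persistence of active sites}

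A bond stays blocked for a long time if it lies deep inside a fully occupied region. Theorem 2 is useful only if the activity does not concentrate in such regions. We now exclude this.

\begin{theorem}
Let $\theta=0$ and $p\le p_1<2$. There is a constant $C_1$, depending only on $p_1$, such that $\kappa(t)\le\exp(C_1\sqrt{\ln L})$ for all $t\ge1$. This holds after random insertion, in stationary states, and in QS states with $\tau\ge\exp(C_1\sqrt{\ln L})$.
\end{theorem}

Theorem 1 follows from this and (\ref{twosided}) with $a=7/4$. For part (ii), divide (\ref{twosided}) by $u(t)=\rho_s\int_0^te^{-s/\tau}ds$ and note that $\rho(t)/u(t)\to0$.

We prove Theorem 3 by passing a lower bound on the density of inactive sites from large scales to small ones. Kesten and Sidoravicius used this strategy for independent random walks \cite{ks}. Here the walkers interact, and their interaction has to be controlled at each scale.

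Two standard facts are needed. First, let $K_s$ be the transition kernel of the walk with generator $q\nabla^2$. The local limit theorem \cite{ll} gives
\begin{equation}
K_s(y)\ge c/r^2\qquad\mbox{for } r\ge1,\ |y|\le2r,\ r^2\le s\le2r^2 .
\label{llt}
\end{equation}
Second, consider a martingale whose jumps are at most $j$ and whose predictable quadratic variation is at most $v$. The probability that it deviates from its initial value by $h$ or more is at most \cite{freedman}
\begin{equation}
2\exp\Big[-\frac{h^2}{2(v+jh)}\Big].
\label{freed}
\end{equation}

\medskip\noindent{\it Markers.} Put one marker on each of $n$ distinct inactive sites. The markers do not affect the sandpile. They move by two rules, adapted from the stirring construction of the exclusion process.
\begin{itemize}
\item[(a)] When a particle passes from $x$ to $y$ and $y$ holds markers, one of them, chosen uniformly, moves to $x$.
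\item[(b)] Each bond has an independent clock of rate $q$. If it rings while both ends are inactive, each end that holds markers sends one, chosen uniformly, to the other end.
\end{itemize}
Let $n_y$ be the number of markers at $y$. Both rules preserve the inequality $n_y\le2-z_y$. Markers therefore always lie on inactive sites, at most two per site.

Because $\theta=0$, a marker at $y$ jumps to each neighbor at rate $q/n_y$, whether or not that neighbor is active. A lone marker thus performs a random walk with kernel $K_s$. An event moves at most two markers. When it moves two, they either exchange places across a bond, or move from two different sites onto a common neighbor.

Set $J=\exp\sqrt{\ln L}$, so that $J/\ln L\to\infty$ as $L\to\infty$.

\begin{lemma}
There is $c_1\in(0,1)$ such that the following holds for large $L$. Let $J^2\le r\le L$, $r^2\le s\le2r^2$ and $1\le n\le2r^2/J^5$. Suppose that at least $n$ inactive sites lie within distance $r$ of $x$. Then, a time $s$ later, at least $c_1n/J^2$ inactive sites lie within distance $r/J$ of $x$, except with probability at most $C\exp(-cn/J^6)$.
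\end{lemma}

\noindent{\it Proof.} Put markers $X_1,\dots,X_n$ on $n$ of these sites. Let $Z$ be the integral over $[0,s]$ of the number of sites holding two markers. We first show that $Z$ is small.

Let $\widetilde R$ equal $R$, except that $\widetilde R(0)=2/5$, and consider the drift of $\widetilde R(X_i-X_j)$. If $X_i=X_j$, it equals $4q[R(e)-2/5]$, which exceeds $1/6$ for large $L$. If $d=X_i-X_j\ne0$, it equals
\[
\Big(\frac{q}{n_{X_i}}+\frac{q}{n_{X_j}}\Big)\nabla^2\widetilde R(d)
\]
plus corrections from simultaneous jumps. By (\ref{resist}) the displayed term is at least $-2/V$. An exchange contributes its rate times $2[R(e)-2/5]$, which is positive. A move onto a common neighbor requires $d=(1,1)$ or $(2,0)$, up to symmetry, and contributes its rate times $2/5+R(d)-2R(e)$. This is also positive for large $L$, since $2-4/\pi>2/\pi>3/5$.

The function $\Phi=\sum_{i<j}\widetilde R(X_i-X_j)$ therefore has integrated drift at least $Z/6-sn^2/V$. It also satisfies $0\le\Phi\le Cn^2\ln L$. Since no site holds more than two markers, an event changes $\Phi$ by at most
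\[
C\max_i\sum_j\frac1{1+|X_i-X_j|}\le C\sqrt n .
\]
Markers move at total rate at most $4qn$, so the martingale part of $\Phi$ has $v\le Cn^2r^2$. We use (\ref{freed}) with $h=nr^2/J^5$. Except with probability $2\exp(-cr^2/J^{10})\le2\exp(-cn/J^6)$,
\begin{equation}
Z\le C(n^2\ln L+h)\le Cnr^2J^{-5}\ln L .
\label{Z}
\end{equation}

Next let $\phi(y)=\max\{0,1-J^2|y-x|^2/r^2\}^2$. This function vanishes outside the disc of radius $r/J$ about $x$, and satisfies
\[
0\le\phi\le1,\quad|\nabla\phi|\le CJ/r,\quad|\nabla^2\phi|\le CJ^2/r^2,\quad\sum_y\phi(y)\ge cr^2/J^2 .
\]
Convolution with $K$ preserves these bounds. For $0\le s'\le s$ define
\[
\Psi(s')=\sum_i(K_{s-s'}*\phi)(X_i(s')).
\]
By (\ref{llt}), $\Psi(0)\ge c_2n/J^2$ for a constant $c_2\in(0,1)$.

A marker that is alone on its site contributes no drift to $\Psi$. A site $y$ with two markers contributes $-q\nabla^2(K_{s-s'}*\phi)(y)$. When (\ref{Z}) holds, the integrated drift is thus at most
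\[
CJ^2Z/r^2\le CnJ^{-3}\ln L\le c_2n/(4J^2)
\]
in absolute value. The martingale part of $\Psi$ has jumps at most 2 and $v\le CnJ^2$. By (\ref{freed}), it is smaller than $c_2n/(4J^2)$ in absolute value, except with probability $2\exp(-cn/J^6)$.

Outside the two exceptional events, $\Psi(s)\ge c_2n/(2J^2)$. At least this many markers lie in the small disc, and they occupy at least half as many inactive sites. The lemma follows with $c_1=c_2/4$. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 3.} Since $p<2$, there is always an inactive site. By (\ref{llt}), a lone marker placed there is at any given site $x$ after time $L^2$ with probability at least $c/L^2$. Repeating the trial shows that, from any configuration,
\begin{equation}
\mbox{the mean time until $x$ is inactive is at most }CL^4 .
\label{crude}
\end{equation}
Let $\Pi_x(s,s')$ be the probability that $x$ is active throughout $[s,s+s']$. There are two bonds per site, and $\ell^2$ is twice the area of the set of ordered pairs of times in a period. Hence, for any $T\ge0$,
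\begin{equation}
\fl\kappa u\le\frac4V\sum_x\int_0^t\!ds\int_0^\infty\!ds'\,\Pi_x(s,s')
\le4Tu+\frac{CL^4}{V}\sum_x\int_0^t\Pi_x(s,T)\,ds ,
\label{kappabound}
\end{equation}
where we used (\ref{crude}) at time $s+T$. Taking $T=0$ gives $\kappa\le CL^4$, which settles any bounded range of $L$. We now assume that $L$ is large.

\medskip\noindent{\it Iteration over scales.} Put $\alpha=5+\ln(1/c_1)$ and $r_*=J^{\alpha+4}$. For $r_*\le r_0\le L$ define
\[
r_k=r_0J^{-k},\qquad\epsilon_k=c_1^kJ^{-5},
\]
and let $k_*$ be the first $k$ with $r_k<r_*$. Then $k_*\le\ln L/\ln J=\ln J$, so $\epsilon_k\ge J^{-\alpha}$ for $k\le k_*$.

Fix $x$. Let ${\cal B}_k$ be the set of configurations with fewer than $\epsilon_kr_k^2$ inactive sites within distance $r_k$ of $x$. For $k<k_*$ we apply Lemma 1 with $n=\lceil\epsilon_kr_k^2\rceil$. Starting outside ${\cal B}_k$, the probability of being in ${\cal B}_{k+1}$ after any prescribed time in $[r_k^2,2r_k^2]$ is at most
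\begin{equation}
f_k=C\exp(-cr_k^2J^{-\alpha-6}),\qquad\mbox{where } r_k^2J^{-\alpha-6}\ge J^{\alpha+2}.
\label{fk}
\end{equation}
If $r_0=L$ then ${\cal B}_0$ is empty, because at least $(1-p_1/2)V$ sites are inactive.

Call $x$ {\it buried} if no inactive site lies within distance $r_*$ of it. Such configurations belong to ${\cal B}_{k_*}$. We claim that $x$ is buried with probability at most $e^{-J}$ in each of three situations.

\begin{enumerate}
\item {\it At a time $s\ge2L^2$, from any initial configuration.} By the Markov property it suffices to take $s=2L^2$. Let $r_0=L$. Give each step $k\ge1$ the duration $r_k^2$, and give step 0 the remaining time, which lies in $[r_0^2,2r_0^2]$. The probability is at most $\sum_{k<k_*}f_k\le e^{-J}/2$.

\item {\it At a time $2r_*^2\le s\le2L^2$ after random insertion.} Use the same schedule with $r_0=\sqrt{s/2}$. Given their number, the initially inactive sites form a uniformly random set. Hoeffding's inequality for sampling without replacement \cite{hoeffding} shows that ${\cal B}_0$ has initial probability at most $e^{-cr_0^2}\le e^{-J}/2$.

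\item {\it In a stationary or QS state with $\tau\ge J^{\alpha+7}$.} Take $r_0=L$. Evolving ${\cal Q}$ for a time $r_k^2$ and conditioning on survival returns ${\cal Q}$, so
\[
{\cal Q}({\cal B}_{k+1})\le e^{r_k^2/\tau}\,[{\cal Q}({\cal B}_k)+f_k].
\]
Since $\sum_{i\ge k}r_i^2\le2r_k^2$, iteration gives ${\cal Q}({\cal B}_{k_*})\le\sum_{k<k_*}e^{2r_k^2/\tau}f_k$. By (\ref{fk}) and the assumption on $\tau$, this is at most $e^{-J}$.
\end{enumerate}

\medskip\noindent{\it Duration of activity.} Let $n_*=\lceil Jr_*^2\rceil$ and $T=(n_*+2)r_*^2$. Inspect the system at the times $s+ir_*^2$, for $i=2,\dots,n_*+1$. If $x$ is not buried at an inspection, place a lone marker on an inactive site within distance $r_*$. By (\ref{llt}), $x$ is inactive a time $r_*^2$ later with conditional probability at least $c/r_*^2$. For the initial states of the theorem we therefore have
\begin{equation}
\Pi_x(s,T)\le n_*e^{-J}+(1-c/r_*^2)^{n_*}\le L^{-12}.
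\label{persist}
\end{equation}

In a stationary or QS state $\rho_s\ge L^{-2}$, so
\[
\Pi_x(s,T)=e^{-s/\tau}\Pi_x(0,T)\le L^{-10}\rho(s).
\]
The last term of (\ref{kappabound}) is then at most $CL^{-6}u$.

After random insertion we use (\ref{persist}) for $s<2L^2$. For $s\ge2L^2$, the first situation above shows that (\ref{persist}) also holds conditionally on the configuration at time $s-2L^2$. That configuration is active with probability at most $L^2\rho(s-2L^2)$, so $\Pi_x(s,T)\le L^{-10}\rho(s-2L^2)$. The last term of (\ref{kappabound}) is now at most $CL^{-6}(1+u)$. The first two particles are inserted at the same site with probability $1/V$, and an active site remains active for unit time with probability at least $\exp(-1)$. Thus $u(t)\ge cL^{-4}$ for $t\ge1$, and this term is at most $Cu$.

In all cases $\kappa\le4T+C$. Both $T$ and the required lifetime are bounded by fixed powers of $J$, which proves Theorem 3. \hfill$\square$

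\subsection{The subdiffusive regime}

Let $\theta=0$, and take $p$ in a closed subinterval of $(0,2)$. Consider the relaxation after random insertion as $L\to\infty$, at times $t\ge L^\epsilon$ for any fixed $\epsilon>0$. Then $\Lambda=t^{o(1)}$.

Suppose that up to these times $\rho$ is bounded above and below by constant multiples of $(1+t)^{-\delta}$, with $\delta<1$. Then $u$ is of order $t^{1-\delta}$, and the terms in $\rho(t)$ in (\ref{main1}) are negligible. We obtain $M(t)=t^{1-\delta+o(1)}$. The exponent $\gamma$ therefore exists, and
\begin{equation}
\gamma=1-\delta .
\end{equation}
This is the relation proposed in \cite{source}, now derived with all correlations between successive displacements retained.

\subsection{Static scaling and the supercritical regime}

Again let $\theta=0$, with $p$ in a closed subinterval of $(0,2)$. Take any sequence of QS states whose lifetime grows at least as a positive power of $L$, as finite-size scaling prescribes at the critical point. The condition $\tau\ge\Lambda$ holds for large $L$, and (\ref{main2}) gives
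\begin{equation}
\frac{\ln D}{\ln L}=\frac{\ln\rho_s}{\ln L}+O\Big(\frac1{\sqrt{\ln L}}\Big).
\end{equation}
If either $D$ or $\rho_s$ behaves as $L^{-\beta/\nu_\perp+o(1)}$, so does the other.

The same conclusion holds on approaching the critical density $p_c$ from above. Let $\Delta=p-p_c\to0$ along such a sequence, with $L$ bounded by any fixed power of $1/\Delta$. This allows $L$ to be much larger than the correlation length $\Delta^{-\nu_\perp}$. Then $D=\rho_s\Delta^{o(1)}$, so $D$ and $\rho_s$ define the same exponent $\beta$.

\subsection{Pair jumps onto empty sites}

For the rule simulated in \cite{source}, $\theta=1$, Theorem 2 holds as stated. Let $n_0\le4$ be the mean number of empty neighbors of an active site. Let $b$ be the mean of $\overline Y_x\cdot e$ over pairs in which $x$ is active and $x+e$ is empty. Both means are taken over sites, realizations and times in $[0,t]$. Equation (\ref{defa}) then reads
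\[
a=\frac74+\frac{n_0}{16}(1+2b).
\]
If $b\ge-3$, we have $1/2\le a\le2+|b|/2$. By (\ref{twosided}), the exponent relations of Secs.~3.4 and 3.5 hold for $\theta=1$ provided that
\begin{equation}
\kappa\le L^{o(1)}\qquad\mbox{and}\qquad-3\le b\le L^{o(1)} .
\label{conditions}
\end{equation}
Both quantities can be measured in a simulation.

We have not proved (\ref{conditions}). Pair jumps add the term $(A_xE_y-A_yE_x)/16$ to the mean current. This term is not a gradient. It is not controlled by the dissipation (\ref{diss}), and it also spoils the unbiased motion of the markers.

\section{Conclusions}

We have proved that the diffusion constant and the activity scale with the same exponents in a two-dimensional conserved stochastic sandpile with restricted height. The relation was previously derived only for models without rejected jumps \cite{mp}, and was known for restricted-height models from simulations \cite{epjb,source}. Table~\ref{tab1} compares our results with the two-dimensional data.

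\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & Simulation, $\theta=1$ & Proved here, $\theta=0$\\ \hline\hline
$\beta/\nu_\perp$ from $\rho$ and $D$ & 0.768(8), 0.779(6) & equal\\
$\beta$ from $\rho$ and $D$ & 0.64(1), 0.62(1) & equal\\
$\gamma+\delta$ & 1.015(11) & 1\\ \hline
\end{tabular}
\end{center}
\caption{Relations between activity and diffusion. The numerical values are from \cite{source}. The last column holds whenever the activity exponents exist, in the regimes specified in Secs.~3.4 and 3.5.}
\label{tab1}
\end{table}

The bounds of Theorem 1 assume no scaling form for the activity. They do not determine the values of the exponents, and they allow $D/\rho$ to vary more slowly than any power of $L$. The rules $\theta=0$ and $\theta=1$ share their symmetries and conservation law, so we expect them to belong to the same universality class, but no proof here uses this. For $\theta=1$ we have established the inequality (\ref{ineq}), and the remaining problem is to prove (\ref{conditions}).

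\end{document}
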